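\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}.\ }

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Quantitative estimates for the elastica energy]{Quantitative estimates for the elastica energy via inscribed disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldman, Novaga and R\"oger proved that, for simply connected planar sets of given area, the elastica deficit controls the squared distance to the disks and, when it is small, also the isoperimetric deficit. We give a short direct proof of this theorem, with explicit constants. We bound from below the energy of the arcs cut off by inscribed disks, and the bound reduces to the sign of a quadratic form in two variables. The minimality of the disk, due to Bucur--Henrot and Ferone--Kawohl--Nitsch, is not assumed and follows from the same argument.
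\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a bounded set $E\subset\R^2$ whose boundary has curvature $\kappa$, consider the perimeter and the elastica energy
\[
 P(E)=\Ha^1(\partial E),\qquad W(E)=\int_{\partial E}\kappa^2\,d\Ha^1 .
\]
Among simply connected sets of given area, $W$ is smallest for disks. For convex sets this follows from an inequality of Gage \cite{Ga}. The general case was settled by Bucur and Henrot \cite{BH}, through the analysis of an optimal drop, and by Ferone, Kawohl and Nitsch \cite{FKN}, through a sequence of deformations of the boundary. The difficulty is that area and energy do not control the length: two bulbs can be joined by a long thin neck at bounded cost.

A quantitative version was obtained by Goldman, Novaga and R\"oger \cite[Theorem 1.1]{GNR}, who built on it their study of charged elastic drops in the plane. Their proof first bounds the perimeter of sets of low energy, by pinching them into two drops and applying the drop theorem of \cite{BH}. It then uses the convergence of minimizing sequences from \cite{BH} to reduce, in the spirit of \cite{CL}, to nearly spherical sets, where the energy is expanded as in \cite{Fu}. The optimal drop is also the tool behind the recent length bound for simple curves in \cite{HSW}. The purpose of this note is to prove \cite[Theorem 1.1]{GNR} without any of these steps.

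\subsection*{Setting and main result}
As in \cite{GNR}, let $\M_{sc}(|B_1|)$ be the class of bounded, simply connected open sets of area $\pi$ with $W^{2,2}$-regular boundary. The boundary of such a set is a regular Jordan curve. We have $W(B_1)=P(B_1)=2\pi$, and we put
\[
 \alpha(E)=\min_{x\in\R^2}|E\Delta B_1(x)|.
\]

\begin{theorem}\label{thm:main}
Let $\eps=10^{-6}$. Every $E\in\M_{sc}(|B_1|)$ satisfies
\begin{equation}\label{eq:main}
 W(E)-W(B_1)\ge \eps\min\Big\{1,\ P(E)-P(B_1)+\frac{\alpha(E)^2}{40}\Big\}.
\end{equation}
In particular, with $c_0=\eps/40$, $c_1=\eps$ and $\delta_0=\eps/2$,
\begin{equation}\label{eq:asym}
 W(E)-W(B_1)\ge c_0\,\alpha(E)^2,
\end{equation}
and, whenever $W(E)\le W(B_1)+\delta_0$,
\begin{equation}\label{eq:per}
 W(E)-W(B_1)\ge c_1\big(P(E)-P(B_1)\big).
\end{equation}
\end{theorem}

Estimates \eqref{eq:asym} and \eqref{eq:per} are the full statement of \cite[Theorem 1.1]{GNR}. We have not tried to optimize $\eps$, and we do not revisit the applications given in \cite{GNR}.

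The proof goes as follows. An inscribed disk which touches $\partial E$ twice splits $E$ into two sectors. We bound the energy plus the area of a sector from below by an explicit function of the radius of the disk and of the opening angle. A shortest arc violating this bound cannot exist, since it could be either split or shortened. Adding the bounds for two complementary sectors gives \eqref{eq:main}. The argument has to stop if it meets a thin neck, but then each side of the neck already carries more than half of the optimal energy. The only results we use are the Jordan curve theorem, the Gauss--Bonnet and Green formulas, and the classical isoperimetric inequality.

Several ingredients have precedents. Passing to shorter and shorter arcs cut off by inscribed disks is a known way to prove the theorem of Pestov and Ionin \cite{PI}; see \cite{PZ}. For convex sets, Henrot and Mounjid \cite{HM} estimated the energy of the arcs between contact points of the incircle, and used subadditivity in the opening angle. Adding the area to the energy, and treating the two ends of a pinched set separately, are ideas from \cite{BH,FKN}. Arguing at an extremal pair of points of a curve is familiar from \cite{Hu}. What appears to be new is the function \eqref{eq:Z} and its use along all inscribed disks of a non-convex set.

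\subsection*{Outline and notation}
Section \ref{sec:geom} describes the arcs cut off by inscribed disks, Section \ref{sec:sector} contains the lower bound for a sector, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

Until the last step of that proof, $E\in\M_{sc}(|B_1|)$ has smooth boundary. We identify $\R^2$ with $\C$, set $L=P(E)$, and let $\gamma:\R\to\partial E$ be an $L$-periodic counterclockwise arclength parametrization. We write $\gamma'=e^{i\theta}$, so that $\kappa=\theta'$, $\theta(s+L)=\theta(s)+2\pi$, and $\nu=-ie^{i\theta}$ is the outer normal. The determinant of two vectors is denoted by $v\wedge w$.

\section{Inscribed disks: contact arcs and sectors}\label{sec:geom}

We call $[s,t]$, with $s<t<s+L$, a \emph{contact arc} if there is a disk $B_r(z)\subset E$ with $\gamma(s),\gamma(t)\in\partial B_r(z)$. Since $|E|=\pi$, we have $r\le1$. The disk is tangent to $\partial E$ at both points, so $\gamma(u)=z+r\nu(u)$ for $u=s,t$. The radii $[z,\gamma(s)]$ and $[z,\gamma(t)]$ divide $E$ into two Jordan domains. The one adjacent to $\gamma((s,t))$ is the \emph{sector} $G(s,t)$. The other is the sector of the complementary contact arc $[t,s+L]$.

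Put $\phi=\frac12(\theta(t)-\theta(s))$. The sector has right angles at $\gamma(s)$ and $\gamma(t)$, so by Gauss--Bonnet its interior angle at $z$ is $2\phi$. Hence $0<\phi<\pi$, and
\begin{equation}\label{eq:chord}
 \gamma(t)-\gamma(s)=r\big(\nu(t)-\nu(s)\big)=2r\sin\phi\;e^{i(\theta(s)+\phi)} .
\end{equation}
In particular, the arc determines the disk. By \eqref{eq:chord} and Green's formula, the radius $r$ and the area $A=|G(s,t)|$ are
\begin{equation}\label{eq:rA}
 r=\frac{|\gamma(t)-\gamma(s)|}{2\sin\phi},\qquad
 A=\frac12\int_s^t(\gamma(u)-\gamma(s))\wedge\gamma'(u)\,du+r^2\sin\phi\cos\phi .
\end{equation}
We use these formulas to regard $\phi,r,A$ as smooth functions of two independent variables $s,t$, defined in a neighborhood of the set of contact arcs. Note also that if contact arcs converge to $[s,t]$ with $s<t<s+L$, then $[s,t]$ is a contact arc, because a subsequence of their disks converges.

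\begin{lemma}\label{lem:der}
Let $(D,\kappa)$ stand for either $(\partial_t,\kappa(t))$ or $(-\partial_s,\kappa(s))$. At a contact arc,
\[
 D\phi=\frac\kappa2,\qquad Dr=\frac{1-\kappa r}{2}\cot\phi,\qquad DA=r-\frac{\kappa r^2}{2}.
\]
\end{lemma}

\begin{proof}
The first formula is clear. By \eqref{eq:chord}, the chord makes the angle $\phi$ with both tangents. Thus $D(2r\sin\phi)=D|\gamma(t)-\gamma(s)|=\cos\phi$, which is the second formula. For the same reason, the first term of $A$ in \eqref{eq:rA} has derivative $r\sin^2\phi$. Therefore
\[
 DA=r\sin^2\phi+r(1-\kappa r)\cos^2\phi+\frac{\kappa r^2}{2}\cos2\phi=r-\frac{\kappa r^2}{2}.\qedhere
\]
\end{proof}

The next lemma says that sectors are nested, and that a contact arc which cannot be split can be shortened.

\begin{lemma}\label{lem:nest}
Let $[s,t]$ be a contact arc with disk $B_r(z)$.
\begin{enumerate}[label=\textup{(\roman*)}]
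\item If $[s',t']\subset[s,t]$ is a contact arc, then $G(s',t')\subset G(s,t)$.
\item If $\partial B_r(z)$ does not meet $\gamma((s,t))$, then $[s,t]$ is a limit of contact arcs strictly contained in it.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $q\in\partial E$ a \emph{foot} of $p\in E$ if it is a point of $\partial E$ nearest to $p$. By the triangle inequality, $q$ is then the only foot of each point of the open segment $(p,q)$. Suppose that this segment meets the radius $[z,\gamma(s)]$. Then $q=\gamma(s)$, and $z\notin(p,q)$ because $z$ has two feet, so $[p,q]$ is part of that radius. The same holds for the other radius. Consequently:
\begin{equation}\label{eq:nocross}
 \text{$(p,q)$ lies in one of the two radii, or in $G(s,t)$, or in $G(t,s+L)$.}
\end{equation}

(i) Apply this to the two radii of $[s',t']$. A radius ending on $\gamma((s,t))$ lies in $\overline{G(s,t)}$ by \eqref{eq:nocross}. A radius ending at $\gamma(s)$ or $\gamma(t)$ runs along the normal there, so it is part of a radius of $[s,t]$. Thus $\partial G(s',t')\subset\overline{G(s,t)}$, and (i) follows since both sets are Jordan domains.

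(ii) For $0<\rho<r$, consider the circular arc $C_\rho=\overline{G(s,t)}\cap\partial B_\rho(z)$. Its endpoints have the unique feet $\gamma(s)$ and $\gamma(t)$, respectively. By \eqref{eq:nocross}, the feet of its other points lie on $\gamma([s,t])$. Let $m=(s+t)/2$. The points of $C_\rho$ with a foot on $\gamma([s,m])$, and those with a foot on $\gamma([m,t])$, form two nonempty closed sets which cover $C_\rho$. By connectedness, some $p_\rho\in C_\rho$ has feet $\gamma(s_\rho)$ and $\gamma(t_\rho)$ with $s\le s_\rho\le m\le t_\rho\le t$.

As $\rho\to0$, these feet accumulate only at feet of $z$. By our assumption, this forces $s_\rho\to s$ and $t_\rho\to t$. So for small $\rho$, $[s_\rho,t_\rho]$ is a contact arc whose disk has center $p_\rho$. It differs from $[s,t]$ because $p_\rho\ne z$.
\end{proof}

\section{A lower bound for the energy of a sector}\label{sec:sector}

We compare the energy and the area of a sector with a function of $r$ and $\phi$. Define
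\begin{equation}\label{eq:Z}
 Z(s,t)=\int_s^t(\kappa^2-\eps)\,du+(1+\eps)A-(3-\eps)\phi-(1-r)^2g(\phi),
\end{equation}
where
\[
 g(\phi)=\tfrac32(1-\eps)\sin2\phi+4\eps\sin\phi .
\]
For the unit disk, $Z$ vanishes identically. In general, a contact arc and its complement have the same $r$, their angles are $\phi$ and $\pi-\phi$, and their sectors have total area $\pi$. Hence
\begin{equation}\label{eq:sum}
 Z(s,t)+Z(t,s+L)=W(E)-2\pi-\eps(L-2\pi)-8\eps(1-r)^2\sin\phi .
\end{equation}
We would therefore like to show that $Z\ge0$. Long thin parts of $E$ are an obstruction, and we call a contact arc a \emph{neck} if
\[
 r+3\cos^2\phi\le16\eps .
\]
The complement of a neck is again a neck.

\begin{lemma}\label{lem:Z}
The function $Z$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the disk of a contact arc $[s,t]$ also touches $\gamma(u)$ for some $u\in(s,t)$, then $Z(s,u)+Z(u,t)\le Z(s,t)$.
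\item At a contact arc which is not a neck, $\partial_sZ\le0\le\partial_tZ$.
\item If $[s_n,t_n]$ are contact arcs with $t_n-s_n\to0$, then $\liminf_n \frac{Z(s_n,t_n)}{t_n-s_n}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The three arcs have the same $r$, and all terms of \eqref{eq:Z} except the last are additive. So we need $g(\phi_1+\phi_2)\le g(\phi_1)+g(\phi_2)$ for $\phi_1,\phi_2>0$ with $\phi_1+\phi_2<\pi$. This follows from $\sin(\phi_1+\phi_2)\le\sin\phi_1+\sin\phi_2$ and
\[
 \sin2\phi_1+\sin2\phi_2-\sin2(\phi_1+\phi_2)=4\sin\phi_1\sin\phi_2\sin(\phi_1+\phi_2)\ge0 .
\]

(b) In the notation of Lemma \ref{lem:der}, we have to show that $DZ\ge0$. That lemma gives
\begin{align*}
 DZ={}&\Big[\kappa^2-\eps+(1+\eps)\Big(r-\frac{\kappa r^2}2\Big)-\frac{3-\eps}{2}\kappa\Big]\\
 &+(1-r)(1-\kappa r)\,g\cot\phi-\frac12(1-r)^2\kappa\,g' .
\end{align*}
Introduce the quantities
\[
 k=\kappa-1,\quad d=1-r,\quad a=3(1-\eps)\sin^2\phi,\quad b=1-2\eps(1-\cos\phi).
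\]
The bracket equals $k^2+\frac{1+\eps}2\big((1+r)kd-d^2\big)$. With $m=b+\frac{1+\eps}2$, we have $g\cot\phi=2m-a$ and $\frac12g'=m-a$. Since $1-\kappa r=d-rk$, the second line equals $md^2+\big(a-(1+r)m\big)kd$. Altogether,
\begin{equation}\label{eq:form}
 DZ=k^2+\big(a-(1+r)b\big)\,kd+b\,d^2 .
\end{equation}
As $0<b\le1$, this quadratic form is nonnegative provided that $|a-(1+r)b|\le2b$. The bound $a-(1+r)b\ge-2b$ holds because $a\ge0$ and $r\le1$. The other bound reads $a\le(3+r)b$, and for an arc which is not a neck we have
\[
 a\le3-3\cos^2\phi\le3+r-16\eps\le(3+r)(1-4\eps)\le(3+r)b .
\]

(c) By periodicity and after passing to a subsequence, we may assume that $s_n\to\bar s$. Write $\kappa=\kappa(\bar s)$ and $\ell_n=t_n-s_n$. Then $\phi/\ell_n\to\kappa/2$, and \eqref{eq:rA} gives $1/r\to\kappa$. In particular $\kappa\ge1$. The integral in \eqref{eq:rA} is $O(\ell_n^2)$, so $A/\ell_n\to1/(2\kappa)$. Since $g(0)=0$ and $g'(0)=3+\eps$,
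\[
 \frac{Z(s_n,t_n)}{\ell_n}\to\kappa^2-\eps+\frac{1+\eps}{2\kappa}-\frac{3-\eps}2\kappa-\frac{3+\eps}{2}\,\frac{(\kappa-1)^2}{\kappa}=\frac{(\kappa-1)^3}{\kappa}\ge0.\qedhere
\]
\end{proof}

These three properties give the lower bound we are after.

\begin{proposition}\label{prop:sector}
Let $[s_0,t_0]$ be a contact arc which does not strictly contain a neck. Then $Z(s_0,t_0)\ge0$.
\end{proposition}

\begin{proof}
Suppose not, and choose $\eta>0$ so small that $Z_\eta(s,t)=Z(s,t)+\eta(t-s)$ is negative at $(s_0,t_0)$. Consider the contact arcs $[s,t]\subset[s_0,t_0]$ with $Z_\eta(s,t)\le0$. By Lemma \ref{lem:Z}(c), their lengths are bounded away from zero. Hence they form a compact set, and we can pick a shortest one, $[s,t]$.

If its disk touches $\gamma(u)$ for some $u\in(s,t)$, then Lemma \ref{lem:Z}(a) gives $Z_\eta(s,u)+Z_\eta(u,t)\le0$. One of the two terms is nonpositive, which contradicts the choice of $[s,t]$.

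Otherwise, by Lemma \ref{lem:nest}(ii), there are contact arcs $[s_n,t_n]\subsetneq[s,t]$ converging to $[s,t]$. They are not necks, so Lemma \ref{lem:Z}(b) and continuity yield $\partial_sZ\le0\le\partial_tZ$ at $(s,t)$. Thus $\partial_sZ_\eta<0<\partial_tZ_\eta$ in a neighborhood of $(s,t)$. It follows that $Z_\eta(s_n,t_n)<Z_\eta(s,t)\le0$ for large $n$, which is again a contradiction.
\end{proof}

\begin{remark}
The argument also works with $\eps=0$. In that case there are no necks, and \eqref{eq:form} becomes $k^2+(3\sin^2\phi-1-r)kd+d^2$, whose middle coefficient lies in $[-2,2]$. Proposition \ref{prop:sector} and \eqref{eq:sum} then give $W(E)\ge2\pi$, the inequality of \cite{BH,FKN}.
\end{remark}

\section{Stability: controlling the perimeter and the asymmetry}\label{sec:proof}

It remains to deal with necks. At a neck $\phi$ is close to $\pi/2$ and $r$ is close to $0$, so the term $4\eps\sin\phi$ in $g$ produces a definite gain.

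\begin{lemma}\label{lem:neck}
At a neck,
\[
 (3-\eps)\phi+(1-r)^2g(\phi)\ge(3-\eps)\frac\pi2+3.7\,\eps .
\]
\end{lemma}

\begin{proof}
Let $x=\cos\phi$. Then $r+3x^2\le16\eps$, and so $|x|\le1/400$. The left-hand side equals
\[
 (3-\eps)(\phi+x\sin\phi)-\big[3-\eps-3(1-\eps)(1-r)^2\big]x\sin\phi+4\eps(1-r)^2\sin\phi .
\]
The derivative of $\phi+\cos\phi\sin\phi$ is $2\cos^2\phi$, and $|\phi-\frac\pi2|\le\frac\pi2|x|$. Hence the first term is at least $(3-\eps)\frac\pi2-3\pi|x|^3$. The bracket lies between $0$ and $2\eps+6r$. The total error from the first two terms is therefore at most
\[
 |x|\,(3\pi x^2+6r+2\eps)\le98\eps|x|\le\eps/4 .
\]
The third term is at least $4\eps(1-2r)(1-x^2)\ge4\eps(1-32\eps)\ge3.95\,\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the first two steps $\partial E$ is smooth.

\step{1} Assume that there is a neck $[s,t]$. Then $[t,s+L]$ is a neck as well. Necks have $\phi\ge\pi/4$, so their lengths are bounded away from zero, and we can choose a shortest neck $[s_1,t_1]$ in $[s,t]$ and a shortest neck $[s_2,t_2]$ in $[t,s+L]$. Proposition \ref{prop:sector} applies to both. Together with Lemma \ref{lem:neck}, it gives
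\[
 \int_{s_j}^{t_j}\kappa^2\,du+(1+\eps)|G(s_j,t_j)|\ge(3-\eps)\frac\pi2+3.7\,\eps,\qquad j=1,2 .
\]
The two arcs do not overlap, and the two sectors are disjoint by Lemma \ref{lem:nest}(i). Summing, we get $W(E)+(1+\eps)\pi\ge(3-\eps)\pi+7.4\,\eps$, that is,
\[
 W(E)-2\pi\ge(7.4-2\pi)\eps>\eps .
\]
So \eqref{eq:main} holds in this case.

\step{2} Assume that there is no neck. Let $B_r(z)$ be a largest disk contained in $E$, and let $\gamma(s)$ be a point where it touches $\partial E$. There is another contact point $\gamma(t)$, with $s<t<s+L$, such that $\nu(s)\cdot\nu(t)\le0$. Indeed, otherwise a small translation in the direction $-\nu(s)$ would detach the disk from $\partial E$, and we could enlarge it. For the arc $[s,t]$ we thus have $\cos2\phi\le0$, and in particular $\sin\phi\ge\frac12$. Applying Proposition \ref{prop:sector} to $[s,t]$ and to $[t,s+L]$, we obtain from \eqref{eq:sum}
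\[
 W(E)-2\pi\ge\eps(L-2\pi)+4\eps(1-r)^2 .
\]
Since $|E|=|B_1|$ and $B_r(z)\subset E$,
\[
 \alpha(E)\le2|B_1(z)\setminus E|\le2\pi(1-r^2)\le4\pi(1-r).
\]
Hence $\alpha(E)^2\le160(1-r)^2$, and \eqref{eq:main} follows.

\step{3} For a general $E\in\M_{sc}(|B_1|)$, mollify an arclength parametrization of $\partial E$. The resulting smooth curves converge in $W^{2,2}$, hence in $C^1$. They are therefore eventually regular and simple, and they bound sets $E_n$ with $W(E_n)\to W(E)$, $P(E_n)\to P(E)$ and $|E_n\Delta E|\to0$. After dilations by factors tending to $1$, we may assume that $|E_n|=\pi$. Then $\alpha(E_n)\to\alpha(E)$, and \eqref{eq:main} passes to the limit.

Finally, $P(E)\ge P(B_1)$ by the isoperimetric inequality, and $\alpha(E)^2\le4\pi^2<40$. So \eqref{eq:main} implies \eqref{eq:asym}. If $W(E)-W(B_1)\le\eps/2$, the minimum in \eqref{eq:main} is given by its second entry, and \eqref{eq:per} follows.
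\end{proof}

\end{document}
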